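\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\newcommand{\IS}{\mathbb{S}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\PO}{\mathbf{O}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\ODS}{\mathsf{ODS}}
\newcommand{\CHS}{\mathsf{CHS}}
\newcommand{\ZCHS}{\mathsf{ZCHS}}
\newcommand{\QPol}{\mathsf{QPol}}
\newcommand{\CFrm}{\mathsf{CFrm}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Obj}{\mathsf{Obj}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
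\newcommand{\calK}{\mathcal{K}}

\begin{document}

\title{The effective quasi-Polish category of locally compact spaces: Stone duality and maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We organize all locally compact quasi-Polish spaces into one effective quasi-Polish category and prove that Stone duality is computable for it. This extends de~Brecht's computable dualities for overt discrete and zero-dimensional compact Hausdorff spaces, and answers his question of whether Abstract Stone Duality has an effective quasi-Polish model.

We then show that this range cannot be enlarged. No strictly larger full subcategory of the sequential spaces is equivalent to a quasi-Polish category, even as an abstract category.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper we build an effective quasi-Polish category $\LCS$ that is equivalent to the category of all locally compact quasi-Polish spaces, that is, all countably based locally compact sober spaces. We prove that Stone duality is computable on the whole of $\LCS$ (Theorem~\ref{thm:duality}), and that local compactness is exactly as far as a theorem of this kind can go (Theorem~\ref{thm:max} and Corollary~\ref{cor:max}).

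M.~de~Brecht \cite{dB26} introduced effective quasi-Polish categories $\ODS$ and $\CHS$ of overt discrete and of compact Hausdorff spaces. His two computable Stone dualities pair each of $\ODS$ and the zero-dimensional part $\ZCHS$ of $\CHS$ with the Boolean algebras in the other. He asked whether some effective quasi-Polish category of locally compact spaces is a model of P.~Taylor's Abstract Stone Duality (ASD). We replace his dualizing object $2$ by the Sierpinski space $\IS$. We obtain computable dual equivalences of $\LCS$ with a category of continuous frames, and with the Eilenberg-Moore category of the monad $\IS^{\IS^{(-)}}$. The latter gives a positive answer to the question (Corollary~\ref{cor:asd}). The categories $\ODS$ and $\CHS$ are, uniformly, the overt discrete and the compact Hausdorff parts of $\LCS$ (Theorem~\ref{thm:odch}), and both dualities of \cite{dB26} become restrictions of the new one.

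It is recalled in \cite{dB26} that one particular representation of the category $\QPol$ of all quasi-Polish spaces fails to be quasi-Polish. This leaves room for other representations, and for classes between $\LCS$ and $\QPol$. We exclude both. If a full subcategory of $\QPol$ contains $\IS^\IN$ and is equivalent to a quasi-Polish category, then all of its objects are locally compact. Nothing is assumed about the equivalence, so the topologies on the hom-sets may be unrelated to the spaces, and the subcategory need not have products or exponentials. We also show that $\LCS$ stays maximal among all sequential spaces, which include the $\mathbf{QCB}_0$-spaces, and that the topologies on its hom-sets are forced. We make no claim about non-sequential spaces.

Earlier effective forms of Stone duality, for individual Boolean algebras, are due to M.~Harrison-Trainor, A.~Melnikov and K.M.~Ng \cite{HMN20} and to N.~Bazhenov, M.~Harrison-Trainor and A.~Melnikov \cite{BHM23}. N.~Bazhenov, I.~Kalimullin and M.~Schwidefsky \cite{BKS26} treat semilattices and lattices. The classical dualities that we make uniform are those of K.H.~Hofmann and J.D.~Lawson \cite{HL78} and of Taylor \cite{Tay02}. The description of locally compact spaces by nuclei, the two equations defining them, and the notion of an effective basis are also Taylor's \cite{Tay02,Tay06}. Coding continuous lattices by idempotents goes back to D.~Scott \cite{Sco76}.

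The closest construction to $\LCS$ is C.~Townsend's classifying localic category for locally compact locales \cite{Tow26}. It is obtained from a localic cover of the classifying topos of a geometric theory, and is concerned with classifying bundles rather than with computability. G.~Manuell and J.~Wrigley \cite{MW26} construct localic categories for discrete and for compact Hausdorff locales. Their pointfree Alexandroff-Hausdorff theorem is a counterpart of the last step in the proof of Theorem~\ref{thm:odch}.

The maximality theorem has two antecedents. M.~de~Brecht and T.~Kawai \cite{dBK19} showed that the Scott topology on the open sets of a quasi-Polish space is quasi-Polish only if the space is locally compact. Lemma~\ref{lem:lattice} extends this to every topology with the same specialization order. L.~Elliott et al.\ \cite{EJMMMP} proved that the monoids of continuous self-maps of Cantor space and of the Hilbert cube have unique Polish topologies, and Lemma~\ref{lem:cantor} is an argument of the same kind as theirs.

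The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:LCS} defines $\LCS$, and Section~\ref{sec:ULC} gives a criterion for computing objects and morphisms of it. Section~\ref{sec:odch} locates $\ODS$ and $\CHS$ inside $\LCS$. The duality is proved in Section~\ref{sec:duality}, and maximality in Section~\ref{sec:max}.

\section{Preliminaries}\label{sec:prelim}

Computability is that of represented spaces \cite{Pau16}. We write $\IS=\{\bot,\top\}$ for the Sierpinski space and $\PO(X)=\IS^X$, and we identify open sets with their characteristic functions. We put $\PO(f)=f^{-1}$, and define $\eta_X\colon X\to\PO^2(X)$ by $\eta_X(x)=\lambda U.U(x)$.

The space $\IP=\IS^\IN$ is the powerset of $\IN$ with the Scott topology, and its points are named by their enumerations. Its basic open sets are $[a]=\{x\mid a\subseteq x\}$ for finite $a\subseteq\IN$. Finite sets are coded by natural numbers when convenient. We abbreviate $\Omega=\PO(\IP)$. For subspaces $X,Y$ of $\IP$, the points of $Y^X$ are all the continuous maps, and $\PO(X)$ carries the Scott topology. We use the following known facts.

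\begin{itemize}
\item[(F1)] The quasi-Polish spaces are the $\mathbf{\Pi}^0_2$-subspaces of $\IP$, up to homeomorphism. They are sober, their singletons are $\mathbf{\Pi}^0_2$, and they are closed under finite products, $\mathbf{\Pi}^0_2$-subspaces and equalizers. Countably based locally compact sober spaces are quasi-Polish \cite{dB13}. The effective quasi-Polish spaces are the lightface $\Pi^0_2$-subspaces of $\IP$, up to computable homeomorphism. They are closed under finite products and under equalizers of computable maps \cite{DPS20}.

\item[(F2)] The retracts of $\IP$ are the countably based continuous lattices with their Scott topologies. The computable retracts of $\IP$ are effective quasi-Polish, include $1$, $\IS$, $\IP^\IN$ and $\PO(2^\IN)$, and are closed under finite products and exponentials (cf.\ \cite{Sco76}). For example, $W\mapsto\{a\text{ finite}\mid a\in W\}$ and $S\mapsto\bigcup_{a\in S}[a]$ exhibit $\Omega$ as a computable retract of $\IP$.

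\item[(F3)] Let $X\subseteq\IP$. From a name of $U\in\PO(X)$ one can compute a name of some $W\in\Omega$ with $W\cap X=U$, by an algorithm that does not depend on $X$. Indeed, let $W$ be the union of the sets $[a]$ such that the test for $U$ accepts after reading a finite enumeration of $a$. The set $W$ may depend on the name of $U$.

\item[(F4)] A sober space $X$ is locally compact if and only if $\PO(X)$ is a continuous lattice. A distributive continuous lattice $L$ is a frame. The frame homomorphisms $p\colon L\to\IS$ form a sober space with open sets $\{p\mid p(u)=\top\}$ for $u\in L$, and this identifies $L$ with the frame of open sets of that space \cite{HL78,CLD}.

\item[(F5)] If $X$ is locally compact quasi-Polish and $Y$ is quasi-Polish, then the continuous maps $X\to Y$ with the compact-open topology form a quasi-Polish space, which is the exponential $Y^X$ (Theorem~16.3 of \cite{DGJL}).
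\end{itemize}

\subsection{Quasi-Polish categories}

We follow \cite{dB26}. A \emph{quasi-Polish category} $\calC$ is a category with quasi-Polish spaces $\calC_\Obj$ of objects and $\calC_\Mor$ of morphisms, in which the source, target, identity and composition maps are continuous. It is \emph{effective} if the two spaces are effective and the four maps are computable. Functors and natural transformations are \emph{computable} if their underlying maps are. A \emph{computable dual equivalence} is a pair of computable contravariant functors, together with natural isomorphisms from the identities to the two composites that are computable in both directions. The Eilenberg-Moore category of a computable monad on an effective quasi-Polish category is again effective quasi-Polish (Section~8 of \cite{dB26}).

\subsection{Families of spaces}

A \emph{family} over a represented space $B$ assigns a represented space $X_b$ to each point $b\in B$. Maps $f_b\colon X_b\to Y_b$ are \emph{uniformly computable} if one algorithm computes $f_b(x)$ from names of $b$ and $x$. Thus $f_b$ depends only on the point $b$, and not on its name. \emph{Uniform isomorphisms} and \emph{uniform retracts} are given by uniformly computable maps in both directions. Pairing, evaluation and currying are uniformly computable. Hence function spaces preserve uniform retracts in each argument.

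A family is \emph{uniformly admissible} if $x\in X_b$ can be computed uniformly from $\eta_{X_b}(x)$. This holds for $\IP$ and for every family of the form $\PO(Y_b)$. It passes to subspaces and to uniformly isomorphic families.

\section{The category of locally compact quasi-Polish spaces ($\LCS$)}\label{sec:LCS}

From now on $\star$ stands for either of the binary lattice operations $\cap$ and $\cup$, and a condition involving $\star$ is required for both. The word nucleus is used in Taylor's sense, which differs from that of locale theory.

\begin{definition}
A \emph{nucleus} on a locally compact quasi-Polish space $Z$ is a Scott-continuous map $E\colon\PO(Z)\to\PO(Z)$ such that
\[E(U\star V)=E(EU\star EV)\qquad\text{for all }U,V\in\PO(Z).\]
It determines the subspace $|E|=\{z\in Z\mid(\forall U)\,[z\in EU\iff z\in U]\}$.
\end{definition}

Taking $U=V$ shows that nuclei are idempotent.

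\begin{lemma}\label{lem:nuclei}
Let $Z$ be locally compact quasi-Polish, and let $E\colon\PO(Z)\to\PO(Z)$ be Scott-continuous.
\begin{itemize}
\item[(i)] If $E$ is a nucleus, then $|E|$ is locally compact quasi-Polish, and $EU=EV$ if and only if $U\cap|E|=V\cap|E|$.
\item[(ii)] Let $X\subseteq Z$ be sober. If $EU$ depends only on $U\cap X$, and $EU\cap X=U\cap X$ for all $U$, then $E$ is a nucleus and $|E|=X$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $U\sim V$ for $EU=EV$. The nucleus equations make $\sim$ compatible with binary intersections and unions, and Scott-continuity extends this to arbitrary unions. So $L=\PO(Z)/{\sim}$ is a quotient frame. The class of $U$ lies below that of $V$ if and only if $E(U\cup V)=EV$, which is equivalent to $EU\subseteq EV$. Hence $L$ is isomorphic to the image of $E$. This is a Scott-continuous retract of $\PO(Z)$, so $L$ is a continuous lattice.

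Suppose $EU\neq EV$. By (F4), some frame homomorphism $L\to\IS$ separates the classes of $U$ and $V$. Since $Z$ is sober, its composite with $\PO(Z)\to L$ is evaluation at a point $z\in Z$. We have $z\in|E|$ because $EW\sim W$ for all $W$, and $z$ lies in exactly one of $U$ and $V$. The converse implication is immediate from the definition of $|E|$. It follows that $\PO(|E|)\cong L$.

Finally, $|E|$ is the equalizer of the continuous maps $\eta_Z$ and $z\mapsto\eta_Z(z)\circ E$ from $Z$ to the quasi-Polish space $\PO^2(Z)$. So it is quasi-Polish, and it is locally compact by (F4).

(ii) The sets $U\star V$ and $EU\star EV$ have the same trace on $X$, so $E$ is a nucleus. Clearly $X\subseteq|E|$. If $z\in|E|$, then the truth value of $z\in U$ depends only on $U\cap X$, and so defines a frame homomorphism $\PO(X)\to\IS$. By sobriety, some $x\in X$ has the same open neighborhoods in $Z$ as $z$. Thus $z=x$.
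\end{proof}

\begin{definition}\label{def:LCS}
The category $\LCS$ is given by the following data.
\begin{itemize}
\item $\LCS_\Obj\subseteq\Omega^\Omega$ is the subspace of nuclei on $\IP$.
\item $\LCS_\Mor\subseteq\Omega^\Omega\times\LCS_\Obj\times\LCS_\Obj$ is the subspace of triples $\langle H,E,E'\rangle$ such that
\begin{enumerate}
\item $H=E\circ H\circ E'$,
\item $H\emptyset=E\emptyset$ and $H\IP=E\IP$,
\item $H(U\star V)=E(HU\star HV)$ for all $U,V\in\Omega$.
\end{enumerate}
Such a triple has source $E$ and target $E'$.
\item The identity on $E$ is $\langle E,E,E\rangle$.
\item $\langle H',E',E''\rangle\circ\langle H,E,E'\rangle=\langle H\circ H',E,E''\rangle$.
\end{itemize}
\end{definition}

For $E\in\LCS_\Obj$, define $I_E\colon\PO(|E|)\to\Omega$ by $I_E(W\cap|E|)=EW$. This is well-defined by Lemma~\ref{lem:nuclei}, and uniformly computable by (F3). It satisfies
\begin{equation}\label{eq:split}
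I_E(U)\cap|E|=U.
\end{equation}
Therefore $\PO(|E|)$ is a uniform retract of $\Omega$, and hence of $\IP$.

\begin{lemma}\label{lem:morphisms}
For a continuous map $f\colon|E|\to|E'|$, put $H_f(W)=I_E(f^{-1}(W\cap|E'|))$. Then $f\mapsto\langle H_f,E,E'\rangle$ is a bijection onto the morphisms from $E$ to $E'$. It is uniformly computable in both directions, and it preserves identities and composition.
\end{lemma}
\begin{proof}
We have $E\circ I_E=I_E$, and $H_f(W)\cap|E|=f^{-1}(W\cap|E'|)$ by (\ref{eq:split}). Conditions 1--3 follow, since the two sides of each equation are values of $E$ with the same trace on $|E|$. The same argument gives $H_{\mathrm{id}}=E$ and $H_{g\circ f}=H_f\circ H_g$. The map $f\mapsto H_f$ is uniformly computable because $I_E$ is. It is injective, with a uniformly computable inverse, because
\[f(x)=\{n\in\IN\mid x\in H_f([\{n\}])\}.\]

Now let $\langle H,E,E'\rangle$ be any morphism. Condition 1 gives $H=H\circ E'$ and $H=E\circ H$. By the first equation, $W\cap|E'|\mapsto HW\cap|E|$ is a well-defined map $\PO(|E'|)\to\PO(|E|)$. It is a frame homomorphism by conditions 2 and 3 and Scott-continuity. As $|E'|$ is sober, it equals $f^{-1}$ for some continuous $f$. By the second equation, $HW=I_E(HW\cap|E|)=H_f(W)$.
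\end{proof}

\begin{theorem}\label{thm:LCS}
$\LCS$ is an effective quasi-Polish category, and $E\mapsto|E|$ is an equivalence between $\LCS$ and the category of locally compact quasi-Polish spaces.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:nuclei} and~\ref{lem:morphisms}, $\LCS$ is a category and $|\cdot|$ is a full and faithful functor into the locally compact quasi-Polish spaces. The structure maps are clearly computable. Each defining condition equates two computable maps into $\Omega$, $\Omega^\Omega$ or $\Omega^{\Omega\times\Omega}$. So $\LCS_\Obj$ and $\LCS_\Mor$ are effective quasi-Polish by (F1) and (F2).

Let $X$ be locally compact quasi-Polish with basis $(B_n)_{n\in\IN}$. Embed $X$ in $\IP$ by $x\mapsto\{n\mid x\in B_n\}$, and put
\[EW=\bigcup\{[\{n\}]\mid B_n\ll W\cap X\},\]
where $\ll$ is the way-below relation of $\PO(X)$. Since $\PO(X)$ is a continuous lattice, $E$ is Scott-continuous and $EW\cap X=W\cap X$. By Lemma~\ref{lem:nuclei}(ii), $E$ is a nucleus with $|E|=X$.
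\end{proof}

\section{Uniform local compactness}\label{sec:ULC}

\begin{definition}
A family $(X_b)_{b\in B}$ is \emph{uniformly locally compact} if it is uniformly isomorphic to $(|E_b|)_{b\in B}$ for some computable map $b\mapsto E_b$ from $B$ to $\LCS_\Obj$.
\end{definition}

\begin{lemma}\label{lem:criterion}
A family $(X_b)$ of sober spaces is uniformly locally compact if and only if it is uniformly admissible and $\PO(X_b)$ is a uniform retract of $\IP$.
\end{lemma}
\begin{proof}
Necessity follows from $|E|\subseteq\IP$ and (\ref{eq:split}). Conversely, let $s_b\colon\PO(X_b)\to\IP$ and $r_b\colon\IP\to\PO(X_b)$ be uniformly computable with $r_b\circ s_b=\mathrm{id}$. Fix computable $m\colon\Omega\to\IP$ and $m'\colon\IP\to\Omega$ with $m'\circ m=\mathrm{id}$. Define uniformly computable maps $i_b\colon X_b\to\IP$ and $I_b\colon\PO(X_b)\to\Omega$ by
\[i_b(x)=m(\{p\in\IP\mid x\in r_b(p)\}),\qquad I_b(U)=\{y\in\IP\mid s_b(U)\in m'(y)\}.\]
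Then $i_b(x)\in I_b(U)$ if and only if $x\in U$. So from $i_b(x)$ we can compute $\eta_{X_b}(x)$, and then $x$. Hence $i_b$ is a uniform isomorphism onto its image, which is therefore sober. By Lemma~\ref{lem:nuclei}(ii), $E_b=I_b\circ\PO(i_b)$ is a nucleus and $|E_b|$ is this image. The map $b\mapsto E_b$ is computable by currying.
\end{proof}

Take $B$ to be a single point. We see that the computable objects of $\LCS$ are, up to computable homeomorphism, the effective quasi-Polish spaces $X$ for which $\PO(X)$ is a computable retract of $\IP$. Equivalently, $X$ has an effective basis as in \cite{Tay06}: there are computable sequences $\beta_n\in\PO(X)$ and $A_n\in\PO^2(X)$ with $U=\bigcup\{\beta_n\mid U\in A_n\}$ for all open $U$. By Lemma~\ref{lem:morphisms}, the computable morphisms are the computable maps between such spaces.

\begin{lemma}\label{lem:closure}
The spaces $1$, $\IS$ and $\IN$ are uniformly locally compact as constant families. If $(X_b)$ and $(Y_b)$ are uniformly locally compact, then so are $(X_b\times Y_b)$ and $(\PO(X_b))$.
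\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:criterion}. A uniform retract $R_b$ of $\IP$ is sober and uniformly admissible, and $\PO(R_b)$ is a uniform retract of $\Omega$. This covers $1$, $\IS$ and $\PO(X_b)$. For $\IN$ we have $\PO(\IN)=\IP$. The product $X_b\times Y_b$ is sober and embeds uniformly in $\IP\times\IP\cong\IP$. Moreover $\PO(X_b\times Y_b)\cong\PO(Y_b)^{X_b}$ is a uniform retract of $\IP^{X_b}\cong\PO(X_b)^\IN$, which is a uniform retract of $\IP^\IN\cong\IP$.
\end{proof}

For each uniformly locally compact family we fix the map $b\mapsto E_b$ and the isomorphisms $X_b\cong|E_b|$ once and for all. The next lemma lets us argue with points from now on.

\begin{lemma}\label{lem:transfer}
Let $f_b\colon X_b\to Y_b$ be uniformly computable maps between uniformly locally compact families. Then the corresponding morphisms form a computable map $B\to\LCS_\Mor$. An equation between composites of such morphisms holds in $\LCS$ if it holds for the underlying maps.
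\end{lemma}
\begin{proof}
Compose $f_b$ with the fixed isomorphisms and apply Lemma~\ref{lem:morphisms}.
\end{proof}

In particular, let $F$ be a functor from an effective quasi-Polish category $\calC$ to spaces. Suppose that its values on objects are uniformly locally compact over $\calC_\Obj$, and that its values on morphisms are uniformly computable over $\calC_\Mor$. Then $F$ induces a computable functor $\calC\to\LCS$. The same applies to contravariant functors and to natural transformations.

Thus $\times$ and $\PO$ are computable functors on $\LCS$, and $(\PO^2,\eta,\mu)$, with $\mu_X=\PO(\eta_{\PO(X)})$, is a computable monad. We write $\Alg(\LCS)$ for its Eilenberg-Moore category.

\section{The subcategories $\ODS$ and $\CHS$}\label{sec:odch}

We recall from Sections~3 and~4 of \cite{dB26} how these categories are defined. An object of $\ODS$ is a partial equivalence relation (PER) $\equiv$ on $\IN$, named by an enumeration. An object of $\CHS$ is a closed PER on $2^\IN$, named by its open complement. The space denoted by $\equiv$ is its set of equivalence classes, written $\calF(\equiv)$ in the first case and $\calG(\equiv)$ in the second. The classes are named in the same way as the relation. Morphisms are the saturated graphs of maps between these spaces. It is shown in \cite{dB26} that $\calF$ and $\calG$ are full and faithful functors into $\QPol$, that they are uniformly computable on morphisms, and that $q(x)=\{y\mid x\equiv y\}$ is computable from $\equiv$ and $x$.

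Call a family \emph{uniformly overt}, \emph{compact}, \emph{discrete} or \emph{Hausdorff} if, respectively, $U\neq\emptyset$, $U=X_b$, $x=y$ or $x\neq y$ is uniformly semidecidable, for $U\in\PO(X_b)$ and $x,y\in X_b$.

\begin{theorem}\label{thm:odch}
\begin{itemize}
\item[(i)] $\calF$ and $\calG$ induce computable full and faithful functors $\ODS\to\LCS$ and $\CHS\to\LCS$.
\item[(ii)] A uniformly locally compact family $(X_b)$ is uniformly overt and discrete if and only if it is uniformly isomorphic to $(\calF(\equiv_b))$ for a computable map $b\mapsto{\equiv_b}$ into $\ODS_\Obj$. The same holds for compact and Hausdorff, with $\calG$ and $\CHS_\Obj$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Both families consist of sober subspaces of a fixed effective quasi-Polish space, so they are uniformly admissible. The maps
\[s(U)=\{n\mid n\equiv n\ \&\ q(n)\in U\},\qquad r(S)=\{C\mid C\cap S\neq\emptyset\}\]
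exhibit $\PO(\calF(\equiv))$ as a uniform retract of $\PO(\IN)$. The maps
\[s(U)=\{z\mid z\not\equiv z\text{ or }q(z)\in U\},\qquad r(S)=\{C\mid C\subseteq S\}\]
exhibit $\PO(\calG(\equiv))$ as a uniform retract of $\PO(2^\IN)$. To compute the second $s$, run the two tests in parallel. The test $q(z)\in U$ may receive an invalid input, but only when $z\not\equiv z$, and then the answer is positive anyway. Now apply Lemmas~\ref{lem:criterion} and~\ref{lem:transfer}.

(ii) In $\calF(\equiv)$, an open set $U$ is non-empty if and only if $s(U)$ is, and two classes are equal if and only if they meet. In $\calG(\equiv)$, $U$ is the whole space if and only if $s(U)=2^\IN$, and two classes differ if and only if they are disjoint. This proves the ``if'' directions.

For the converses we may assume $X_b=|E_b|$. We drop the index and write $X=|E|$. For $W\in\PO(X\times X)$ and finite $a,a'\subseteq\IN$, let $K(a,a',W)$ be the statement
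\[a\in I_E\big(\{x\in X\mid a'\in I_E(\{y\in X\mid(x,y)\in W\})\}\big).\]
It is uniformly semidecidable, and it is monotone in $a$ and $a'$. Two applications of (\ref{eq:split}) give each of the following.
\begin{itemize}
\item[(K1)] If $K(a,a',W)$, then $(X\cap[a])\times(X\cap[a'])\subseteq W$.
\item[(K2)] If $(x,y)\in W$, then $K(a,a',W)$ for some finite $a\subseteq x$ and $a'\subseteq y$.
\end{itemize}

Suppose that the family is uniformly overt and discrete. Call $a$ \emph{small} if $K(a,a,{=})$. By (K1), $X\cap[a]$ then has at most one point. Put $a\equiv a'$ if $a$ and $a'$ are small and $X\cap[a\cup a']\neq\emptyset$. This is a PER, and it can be enumerated from $b$. By (K2) and monotonicity, every $x\in X$ has a small subset. So $x\mapsto C_x=\{a\subseteq x\mid a\text{ small}\}$ is a uniformly computable bijection onto $\calF(\equiv)$. Its inverse is uniformly computable, because $n\in x$ if and only if $X\cap[a\cup\{n\}]\neq\emptyset$ for some $a\in C_x$.

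Suppose that the family is uniformly compact and Hausdorff. Index the coordinates of $2^\IN$ by pairs $(a,a')$ of finite sets. Say that $z\in2^\IN$ \emph{excludes} $x\in X$ if there is a pair $(a,a')$ with $K(a,a',{\neq})$ such that
\[\big(z(a,a')=0\ \&\ a\subseteq x\big)\quad\text{or}\quad\big(z(a,a')=1\ \&\ a'\subseteq x\big).\]
This relation is uniformly semidecidable. Let $C_x$ be the closed set of those $z$ that do not exclude $x$. By (K1), $x$ never contains both sets of such a pair, so $C_x\neq\emptyset$. By (K2), every $z$ excludes at least one of any two distinct points, so the sets $C_x$ are pairwise disjoint. Let $\equiv$ be the PER whose classes are the $C_x$. Then
\begin{align*}
z\not\equiv z'&\iff(\forall x\in X)\,[z\text{ or }z'\text{ excludes }x],\\
n\in x&\iff(\forall z\in C_x)(\forall y\in X)\,[z\text{ excludes }y\text{ or }n\in y].
\end{align*}
Both right-hand sides are uniformly semidecidable by compactness. Hence $\equiv$ is computable from $b$, and $x\mapsto C_x$ is a uniform isomorphism onto $\calG(\equiv)$.
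\end{proof}

\section{Computable Stone duality}\label{sec:duality}

\subsection{Monad algebras}

An object of $\Alg(\LCS)$ is a space $A$ with a map $\alpha\colon\PO^2(A)\to A$ such that $\alpha\circ\eta_A=\mathrm{id}$ and
\begin{equation}\label{eq:alg}
\alpha\big(\lambda f.\IF(\lambda F.F(f))\big)=\alpha\big(\lambda f.\IF(f\circ\alpha)\big)\qquad\text{for all }\IF\in\PO^4(A).
\end{equation}
For each space $X$, the pair $(\PO(X),\PO(\eta_X))$ is an algebra. This defines the comparison functor $\PO\colon\LCS\to\Alg(\LCS)$, which is contravariant and is computable by Lemma~\ref{lem:transfer}. In the other direction, put
\[\pt(A)=\{f\in\PO(A)\mid(\forall F\in\PO^2(A))\ f(\alpha F)=F(f)\},\]
and define $\psi_A\colon A\to\PO(\pt(A))$ by $\psi_A(a)=\eta_A(a)\cap\pt(A)$.

\begin{lemma}\label{lem:alg}
Over $\Alg(\LCS)_\Obj$, the family $\pt(A)$ is uniformly locally compact, and $\psi_A$ is a uniform isomorphism of algebras.
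\end{lemma}
\begin{proof}
Let $N=\eta_A\circ\alpha$. For $F,G\in\PO^2(A)$, apply (\ref{eq:alg}) to $\IF=\lambda\Phi.\,\Phi(F)\star\Phi(G)$. This gives
\[\alpha(F\star G)=\alpha(NF\star NG).\]
So $N$ is a nucleus on the locally compact quasi-Polish space $\PO(A)$, and $|N|=\pt(A)$. By Lemma~\ref{lem:nuclei}, $\pt(A)$ is sober. We also have
\begin{equation}\label{eq:psi}
\psi_A(\alpha F)=F\cap\pt(A),
\end{equation}
so $\psi_A$ is surjective. If $\psi_A(a)=\psi_A(a')$, then $N\eta_A(a)=N\eta_A(a')$ by Lemma~\ref{lem:nuclei}. Applying $\alpha$ gives $a=a'$. So $\psi_A$ is a bijection, and it is clearly uniformly computable.

To invert it, recall that $\PO(A)$ embeds uniformly in $\IP$. Given $V\in\PO(\pt(A))$, use (F3) to compute some $F\in\PO^2(A)$ with $F\cap\pt(A)=V$. Although $F$ depends on the name of $V$, the point $\alpha F$ equals $\psi_A^{-1}(V)$ by (\ref{eq:psi}). Thus $\psi_A$ is a uniform isomorphism.

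Now $A$ is a uniform retract of $\PO^2(A)$, and hence of $\IP$. So the same holds for $\PO(\pt(A))$. As a family of subspaces of $\PO(A)$, the family $\pt(A)$ is uniformly admissible, and Lemma~\ref{lem:criterion} applies.

Finally, let $\beta=\PO(\eta_{\pt(A)})$. For $F\in\PO^2(A)$ and $f\in\pt(A)$,
\[\beta\big(\PO^2(\psi_A)(F)\big)(f)=F\big(\eta_{\pt(A)}(f)\circ\psi_A\big)=F(f)=\psi_A(\alpha F)(f).\]
Hence $\psi_A$ is a homomorphism of algebras, and so is its inverse.
\end{proof}

\begin{lemma}\label{lem:sober}
For $X$ in $\LCS$, the map $\eta_X$ restricts to a uniform isomorphism $\theta_X\colon X\to\pt(\PO(X))$.
\end{lemma}
\begin{proof}
A point $G\in\PO^2(X)$ lies in $\pt(\PO(X))$ if and only if $G(\Phi\circ\eta_X)=\Phi(G)$ for all $\Phi\in\PO^3(X)$. This holds for $G=\eta_X(x)$. Conversely, take $\Phi$ to be constant, or $\Phi=\lambda G'.\,G'(U)\star G'(V)$. This shows that every such $G$ preserves finite meets and joins. It is also Scott-continuous, so $G=\eta_X(x)$ for a unique $x$ by sobriety. The inverse is uniformly computable by uniform admissibility.
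\end{proof}

\subsection{Continuous frames}

For an idempotent $r\in\IP^\IP$, let $L_r$ be its image. This is a continuous lattice under inclusion, with
\begin{equation}\label{eq:lattice}
\textstyle\bigvee S=r(\bigcup S),\qquad\bigwedge S=r(\bigcap S),
\end{equation}
and its subspace topology is the Scott topology.

\begin{definition}
The category $\CFrm$ is given by the following data.
\begin{itemize}
\item $\CFrm_\Obj\subseteq\IP^\IP$ is the subspace of idempotents $r$ with $L_r$ distributive.
\item $\CFrm_\Mor$ consists of the triples $\langle h,r,r'\rangle\in\IP^\IP\times\CFrm_\Obj\times\CFrm_\Obj$ such that $h=r'\circ h\circ r$ and the restriction $h\colon L_r\to L_{r'}$ preserves finite meets and joins.
\item The identity on $r$ is $\langle r,r,r\rangle$, and composition is that of functions.
\end{itemize}
\end{definition}

By (\ref{eq:lattice}), these conditions are equations between computable maps into computable retracts of $\IP$. So $\CFrm$ is an effective quasi-Polish category. Frame homomorphisms $g\colon L_r\to L_{r'}$ correspond to morphisms by $h=g\circ r$, computably in both directions. By (F2), $\CFrm$ is equivalent to the category of countably based continuous frames.

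Let $s_E\colon\PO(|E|)\to\IP$ and $r_E\colon\IP\to\PO(|E|)$ be the uniform retraction from Section~\ref{sec:LCS}. Then $s_E$ is an order isomorphism onto the image of $s_E\circ r_E$. We obtain a computable contravariant functor $\PO\colon\LCS\to\CFrm$, which sends $E$ to $s_E\circ r_E$ and $f\colon|E|\to|E'|$ to $s_E\circ\PO(f)\circ r_{E'}$.

For $L=L_r$, let $\pt(L)\subseteq\PO(L)$ be the subspace of frame homomorphisms $L\to\IS$, and put $\psi_L(u)=\{p\in\pt(L)\mid p(u)=\top\}$.

\begin{lemma}\label{lem:frames}
Over $\CFrm_\Obj$, the family $\pt(L)$ is uniformly locally compact, and $\psi_L\colon L\to\PO(\pt(L))$ is a uniform isomorphism of frames. For $X$ in $\LCS$, the map $\eta_X$ restricts to a uniform isomorphism $\theta_X\colon X\to\pt(\PO(X))$.
\end{lemma}
\begin{proof}
The map $p\mapsto\{a\text{ finite}\mid p(r(a))=\top\}$ is a uniform isomorphism from $\pt(L)$ onto a subspace of $\IP$. So the topology of $\pt(L)$ is generated by the sets $\psi_L(r(a))$. Every element of $L$ is a join of elements $r(a)$, so this is the topology in (F4). Hence $\pt(L)$ is sober and $\psi_L$ is a frame isomorphism. It is clearly uniformly computable.

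Given $V\in\PO(\pt(L))$, (F3) lets us enumerate finite collections $F_k$ of finite sets such that $V=\bigcup_k\bigcap_{a\in F_k}\psi_L(r(a))$. Then
\[\psi_L^{-1}(V)=\bigvee_k\bigwedge_{a\in F_k}r(a),\]
which is computable by (\ref{eq:lattice}). Thus $\PO(\pt(L))\cong L$ is a uniform retract of $\IP$, and Lemma~\ref{lem:criterion} applies. The last claim follows from the sobriety and uniform admissibility of $X$.
\end{proof}

\subsection{The duality theorem}

For a homomorphism $h\colon A\to A'$ of algebras or of frames, put $\pt(h)(g)=g\circ h$. For frames, this clearly maps $\pt(A')$ into $\pt(A)$. For algebras it does so because
\[g(h(\alpha F))=g\big(\alpha'(\PO^2(h)(F))\big)=\PO^2(h)(F)(g)=F(g\circ h).\]

\begin{theorem}[Computable Stone duality]\label{thm:duality}
Let $\mathcal{A}$ be $\Alg(\LCS)$ or $\CFrm$. The effective quasi-Polish categories $\LCS$ and $\mathcal{A}$ are computably dually equivalent. The equivalence consists of the contravariant functors $\PO\colon\LCS\to\mathcal{A}$ and $\pt\colon\mathcal{A}\to\LCS$, and the natural isomorphisms $\theta\colon1\to\pt\circ\PO$ and $\psi\colon1\to\PO\circ\pt$.
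\end{theorem}
\begin{proof}
We have seen that $\PO$ is computable. The maps $\pt(h)$ are uniformly computable, so $\pt$ is a computable functor by Lemmas~\ref{lem:transfer}, \ref{lem:alg} and~\ref{lem:frames}. By the same lemmas and Lemma~\ref{lem:sober}, the components of $\theta$ and $\psi$, and their inverses, depend computably on the object. Naturality of $\theta$ is that of $\eta$. Naturality of $\psi$ holds because $\PO(\pt(h))(\psi_A(a))$ and $\psi_{A'}(h(a))$ both equal $\lambda g.\,g(h(a))$.
\end{proof}

The axioms of ASD (Sections~3 and~4 of \cite{Tay06}) ask for a category with the following structure.
\begin{enumerate}
\item There are finite products, and an object $\Sigma$ all of whose powers $\Sigma^X$ exist.
\item $\Sigma$ is a distributive lattice satisfying the Phoa principle, $F(u)=F(\bot)\vee(u\wedge F(\top))$ for $F\in\Sigma^\Sigma$.
\item There is a natural numbers object $\IN$, with recursion at all types and with parameters, which is overt, discrete and Hausdorff.
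\item The Scott principle holds: for $F\in\Sigma^{\Sigma^\IN}$ and $x\in\Sigma^\IN$, $F(x)$ holds if and only if $F(a)$ holds for some finite $a\subseteq x$.
\item The adjunction $\Sigma^{(-)}\dashv\Sigma^{(-)}$ is monadic.
\end{enumerate}

\begin{corollary}\label{cor:asd}
With $\Sigma=\IS$, the effective quasi-Polish category $\LCS$ is a model of ASD. All of the structure is computable, including pairing, transposition, recursion, and an inverse of the comparison functor.
\end{corollary}
\begin{proof}
The objects in axioms 1--4 are given by Lemma~\ref{lem:closure}. Projections, evaluation, pairing, transposition, the lattice operations, recursion, and the maps $\exists$, $=$ and $\neq$ for $\IN$ are uniformly computable. They satisfy the required equations pointwise, so Lemma~\ref{lem:transfer} applies. Axiom 5 is Theorem~\ref{thm:duality} for $\Alg(\LCS)$.
\end{proof}

By Theorems~\ref{thm:odch} and~\ref{thm:duality}, $\PO$ gives computable, full and faithful contravariant functors into $\CFrm$ from $\ODS$ and from the whole of $\CHS$, with no assumption on dimension. Precomposing with the duality functors of \cite{dB26} embeds both categories of Boolean algebras of that paper computably in $\CFrm$. A countable Boolean algebra is sent to its frame of ideals, and a compact one, $2^X$, to the frame of all subsets of $X$. Along these embeddings, the two dualities of \cite{dB26} are restrictions of Theorem~\ref{thm:duality}, up to the natural isomorphism $\theta$.

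\section{Maximality of $\LCS$}\label{sec:max}

This section involves no computability. Equivalences of categories are meant in the ordinary sense, with no continuity requirement.

\subsection{Quasi-Polish lattices of open sets}

\begin{lemma}\label{lem:lattice}
Let $X$ be a first countable space. Suppose that the set $\PO(X)$ carries a quasi-Polish topology whose specialization order is inclusion. Then $\PO(X)$ is a continuous lattice.
\end{lemma}
\begin{proof}
The topology is sober, so its open sets are Scott-open with respect to inclusion \cite{CLD}. For each $x\in X$ the set $\{W\mid x\in W\}$ is open, since its complement is the closure of the point $X\setminus\overline{\{x\}}$ of $\PO(X)$.

Every quasi-Polish space is homeomorphic to the space of ideals of a transitive relation $\prec$ on $\IN$ \cite{DPS20}. The sets of ideals containing a given number $n$ therefore give a basis $(\calH_n)_{n\in\IN}$ of our topology with two properties.
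\begin{itemize}
\item[(a)] Each point of $\calH_n$ lies in $\calH_m$ for some $m\succ n$.
\item[(b)] If $n_0\prec n_1\prec\cdots$, then the sets $\calH_{n_k}$ decrease and form a neighborhood base of some point, namely the ideal generated by the $n_k$.
\end{itemize}

Suppose that $\PO(X)$ is not continuous. Then there are an open set $V$ and a point $x\in V$ such that no open neighborhood of $x$ is way below $V$. Let $(B_k)_{k\in\IN}$ be a decreasing base of open neighborhoods of $x$. We construct open sets $V=W_0\supseteq W_1\supseteq\cdots$, numbers $n_0\prec n_1\prec\cdots$, and points $p_k$, such that
\[W_k\in\calH_{n_k}\qquad\text{and}\qquad p_k\in B_k\setminus W_{k+1}.\]

Choose $n_0$ with $V\in\calH_{n_0}\subseteq\{W\mid x\in W\}$. Assume that $W_k$ and $n_k$ are defined. Since $B_k\not\ll V$, there is a directed open cover $\mathcal{D}$ of $V$ no member of which contains $B_k$. The set $W_k$ is the directed union of the sets $W_k\cap D$ for $D\in\mathcal{D}$, and $\calH_{n_k}$ is Scott-open. So $W_k\cap D\in\calH_{n_k}$ for some $D\in\mathcal{D}$. Put $W_{k+1}=W_k\cap D$, pick $p_k\in B_k\setminus D$, and choose $n_{k+1}$ by (a).

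By (b), the sequence $(W_k)$ converges to some $W_\infty\in\calH_{n_0}$. Then $W_\infty$ is an open neighborhood of $x$, so it contains some $p_j$. Hence $\{W\mid p_j\in W\}$ is a neighborhood of $W_\infty$, and $p_j\in W_k$ for all large $k$. This contradicts $p_j\notin W_{j+1}$.
\end{proof}

\subsection{Topologies on hom-sets}

Let $\calK$ be a full subcategory of the category of topological spaces. A \emph{quasi-Polish enrichment} of $\calK$ is a choice, for all $X,Y$ in $\calK$, of a quasi-Polish topology on the set of continuous maps $X\to Y$, such that composition is jointly continuous. We write $[X,Y]$ for the resulting space. Let $\overline{\calK}$ be the full subcategory of all spaces homeomorphic to retracts of spaces in $\calK$.

\begin{lemma}\label{lem:enrich}
An equivalence between $\calK$ and a quasi-Polish category induces a quasi-Polish enrichment of $\calK$, and this extends to $\overline{\calK}$.
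\end{lemma}
\begin{proof}
A hom-set of a quasi-Polish category is the intersection of the preimages of two singletons under the source and target maps. So it is quasi-Polish by (F1). Transport these topologies along the equivalence.

For each $X$ in $\overline{\calK}$ choose $X'$ in $\calK$ and maps $s_X\colon X\to X'$ and $r_X\colon X'\to X$ with $r_X\circ s_X=\mathrm{id}$. Take identities if $X$ is in $\calK$. The assignment $f\mapsto s_Y\circ f\circ r_X$ preserves composition. It identifies the maps $X\to Y$ with
\[\{g\in[X',Y']\mid g=s_Y\circ r_Y\circ g\circ s_X\circ r_X\}.\]
This is an equalizer of continuous maps, hence quasi-Polish.
\end{proof}

Let $\three=\{0<1<2\}$, with the upper sets as open sets. The next lemma shows that the order on open sets cannot be hidden by a choice of topology.

\begin{lemma}\label{lem:order}
Let $\calK=\overline{\calK}$ have a quasi-Polish enrichment, and suppose that it contains $\three\times T$ for some uncountable $T_0$-space $T$. Then for every $X$ in $\calK$, the specialization order of $[X,\IS]$ is inclusion of open sets.
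\end{lemma}
\begin{proof}
The spaces $1$, $\IS$ and $\three$ are retracts of $\three\times T$, so they are in $\calK$. Let $U_0=\{2\}$ and $V_0=\{1,2\}$. We first show that $U_0\leq V_0$ in the specialization order of $[\three,\IS]$. Suppose instead that some open $\calH\subseteq[\three,\IS]$ contains $U_0$ but not $V_0$. For $t\in T$, let $j_t\colon\three\to\three\times T$ be the map $k\mapsto(k,t)$, and let
\[W_t=(U_0\times T)\cup\big(V_0\times(T\setminus\overline{\{t\}})\big).\]
This is an open subset of $\three\times T$. The composite $W_t\circ j_u$ equals $U_0$ if $u\in\overline{\{t\}}$, and equals $V_0$ otherwise. So $\{g\in[\three,\three\times T]\mid W_t\circ g\in\calH\}$ is an open neighborhood of $j_t$ that contains $j_u$ only if $u\in\overline{\{t\}}$. Inside it choose a neighborhood $N_t$ of $j_t$ from a fixed countable basis. If $N_t=N_u$, then $u\in\overline{\{t\}}$ and $t\in\overline{\{u\}}$, so $t=u$. Thus $T$ is countable, a contradiction.

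Let $U\subseteq V$ be open in $X$. There is a continuous $g\colon X\to\three$ with $U=U_0\circ g$ and $V=V_0\circ g$. Precomposition with $g$ is continuous, hence monotone, so $U\leq V$ in $[X,\IS]$. In particular $\bot\leq\top$ in $[1,\IS]$, and $\top\not\leq\bot$ because that space is $T_0$. Conversely, if $U\leq V$ in $[X,\IS]$, then precomposing with the points $1\to X$ gives $U\subseteq V$.
\end{proof}

Write $\IN_\infty$ for the one-point compactification of $\IN$.

\begin{lemma}\label{lem:cantor}
Let $\calK$ have a quasi-Polish enrichment and contain $X$, $Y$ and $X\times2^\IN$. If $F\colon X\times\IN_\infty\to Y$ is continuous, then the maps $F(-,n)$ converge to $F(-,\infty)$ in $[X,Y]$.
\end{lemma}
\begin{proof}
For $t\in2^\IN$ let $j_t(x)=(x,t)$. The set of pairs $(t,j_t)$ is an uncountable subspace of the countably based space $2^\IN\times[X,X\times2^\IN]$, so it has a non-isolated point. Hence there are pairwise distinct $t,t_0,t_1,\ldots$ with $t_n\to t$ and $j_{t_n}\to j_t$. Non-empty closed subsets of $2^\IN$ are retracts, so some continuous $\rho\colon2^\IN\to\IN_\infty$ satisfies $\rho(t_n)=n$ and $\rho(t)=\infty$. Put $G=F\circ(\mathrm{id}\times\rho)$. Then $F(-,n)=G\circ j_{t_n}$ converges to $G\circ j_t=F(-,\infty)$.
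\end{proof}

\subsection{The maximality theorem}

\begin{theorem}\label{thm:max}
Let $\calK$ be a full subcategory of the category of topological spaces that is equivalent to a quasi-Polish category. Assume that $\calK$ contains $\IS^\IN$, or that it is closed under binary products and contains $\IS$ and an uncountable $T_0$-space.
\begin{itemize}
\item[(i)] Every quasi-Polish space in $\calK$ is locally compact.
\item[(ii)] If $\calK$ contains $2^\IN$, then every sequential space in $\calK$ is locally compact and quasi-Polish.
\item[(iii)] If $\calK$ contains $2^\IN$, sequential spaces $X$ and $Y$, and $X\times2^\IN$, then $[X,Y]$ has the compact-open topology.
\end{itemize}
\end{theorem}
\begin{proof}
Enrich $\overline{\calK}$ by Lemma~\ref{lem:enrich}. The space $\three$ is a retract of $\IS^2$, and $\IS^\IN\cong\IS^2\times\IS^\IN$. So under either assumption Lemma~\ref{lem:order} applies to $\overline{\calK}$.

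(i) Let $X$ be a quasi-Polish space in $\calK$. By Lemmas~\ref{lem:order} and~\ref{lem:lattice}, $\PO(X)$ is a continuous lattice. Since $X$ is sober, it is locally compact by (F4).

(ii) Let $Y$ be a sequential space in $\calK$, and identify the points of $[1,Y]$ with those of $Y$. By Lemma~\ref{lem:order}, $[1,\IS]$ is the Sierpinski space. Composing with characteristic functions then shows that every open subset of $Y$ is open in $[1,Y]$. By Lemma~\ref{lem:cantor} with $X=1$, every convergent sequence of $Y$ converges to the same limit in $[1,Y]$. So every open subset of $[1,Y]$ is sequentially open in $Y$, hence open. Thus $Y=[1,Y]$ is quasi-Polish, and (i) applies.

(iii) By the proof of (ii), the composition map $[X,Y]\times[1,X]\to[1,Y]$ is the evaluation map $[X,Y]\times X\to Y$. Since it is continuous, the tube lemma shows that the topology of $[X,Y]$ contains the compact-open topology. Conversely, by (ii) and (F5), the compact-open topology is countably based, and its convergent sequences are the continuous maps $X\times\IN_\infty\to Y$. These converge in $[X,Y]$ by Lemma~\ref{lem:cantor}. So the two topologies agree.
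\end{proof}

Combining this with Theorem~\ref{thm:LCS} determines the limit of Theorem~\ref{thm:duality}.

\begin{corollary}\label{cor:max}
Let $\calK$ be a full subcategory of the sequential spaces that contains all locally compact quasi-Polish spaces. Then $\calK$ is equivalent to a quasi-Polish category if and only if it contains no other space. In that case, every quasi-Polish category equivalent to $\calK$ carries the compact-open topologies on its hom-sets. In particular, $\QPol$ is not equivalent to any quasi-Polish category. \hfill$\square$
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BHM23} N.~Bazhenov, M.~Harrison-Trainor and A.~Melnikov. Computable Stone spaces. \emph{Annals of Pure and Applied Logic} 174, 2023. arXiv:2107.01536.

\bibitem{BKS26} N.~Bazhenov, I.~Kalimullin and M.~Schwidefsky. An effective version of the Stone duality. arXiv:2604.04492, 2026.

\bibitem{dB13} M.~de~Brecht. Quasi-Polish spaces. \emph{Annals of Pure and Applied Logic} 164:356--381, 2013.

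\bibitem{dB26} M.~de~Brecht. Effective quasi-Polish categories of overt discrete spaces and compact Hausdorff spaces. arXiv:2608.23648, 2026.

\bibitem{DGJL} M.~de~Brecht, J.~Goubault-Larrecq, X.~Jia and Z.~Lyu. Domain-complete and LCS-complete spaces. \emph{Electronic Notes in Theoretical Computer Science} 345:3--35, 2019.

\bibitem{dBK19} M.~de~Brecht and T.~Kawai. On the commutativity of the powerspace constructions. \emph{Logical Methods in Computer Science} 15(3), 2019.

\bibitem{DPS20} M.~de~Brecht, A.~Pauly and M.~Schr\"oder. Overt choice. \emph{Computability} 9:169--191, 2020.

\bibitem{EJMMMP} L.~Elliott, J.~Jonu\v{s}as, Z.~Mesyan, J.D.~Mitchell, M.~Morayne and Y.~P\'eresse. Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones. arXiv:1912.07029.

\bibitem{CLD} G.~Gierz, K.H.~Hofmann, K.~Keimel, J.D.~Lawson, M.~Mislove and D.S.~Scott. \emph{Continuous Lattices and Domains}. Cambridge University Press, 2003.

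\bibitem{HMN20} M.~Harrison-Trainor, A.~Melnikov and K.M.~Ng. Computability of Polish spaces up to homeomorphism. \emph{Journal of Symbolic Logic} 85:1664--1686, 2020.

\bibitem{HL78} K.H.~Hofmann and J.D.~Lawson. The spectral theory of distributive continuous lattices. \emph{Transactions of the American Mathematical Society} 246:285--310, 1978.

\bibitem{MW26} G.~Manuell and J.L.~Wrigley. Generic bundles over a localic category. arXiv:2605.20407, 2026.

\bibitem{Pau16} A.~Pauly. On the topological aspects of the theory of represented spaces. \emph{Computability} 5:159--180, 2016.

\bibitem{Sco76} D.~Scott. Data types as lattices. \emph{SIAM Journal on Computing} 5:522--587, 1976.

\bibitem{Tay02} P.~Taylor. Subspaces in Abstract Stone Duality. \emph{Theory and Applications of Categories} 10:301--368, 2002.

\bibitem{Tay06} P.~Taylor. Computably based locally compact spaces. \emph{Logical Methods in Computer Science} 2(1:1):1--70, 2006.

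\bibitem{Tow26} C.~Townsend. A classifying localic category for locally compact locales. arXiv:2606.02025, 2026.

\end{thebibliography}

\end{document}
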